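# Beta integrals for Koutschan–Krattenthaler–Schlosser determinants: infinite families of product formulas and tilings of Aztec-type domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chern and Yoshida proved two product formulas, conjectured by Koutschan, Krattenthaler and Schlosser (KKS), by a very large computer calculation. We show that these are the first two members of an infinite family of product formulas. We also prove the three one-parameter families that KKS conjectured for modulus 3, and their three remaining conjectured product evaluations for modulus 4. Finally, we extend the associated domino tiling formulas from one boundary to all boundaries whose dents lie in the same residue class. No proof uses a computer.

## 1. Known and new results

Write $(x)_N=x(x+1)\cdots(x+N-1)$, and $\binom xN=(x-N+1)_N/N!$ for $N\ge0$. Empty determinants equal 1. The KKS determinants are
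$$B_{a,b,c,d}(n)=\det_{0\le i,j<n}\left(l^{j+b}\binom{mi+j+c}{mi+a}+\binom{mi-j+d}{mi+a}\right).$$

### Previous results

The case $(m,l)=(2,2)$ arose in Di Francesco's work on the twenty-vertex model [DF]. Product formulas for $m=2$, including one-parameter families, are proved in [CHK] and [KKS].

For $(m,l)=(3,3)$, KKS proved finitely many evaluations by computer and conjectured three one-parameter families [KKS, Section 7, Conjecture 13].

For $(m,l)=(4,2)$, they conjectured product formulas for
$$(a,b,c,d)=(3,0,3,3),\ (2,1,2,0),\ (1,1,0,-2),\ (0,2,3,-1),\ (1,3,6,0)$$
in [KKS, Conjecture 23]. Chen, Chern and Yoshida [CCY, Theorem 1.4] proved the first two by Zeilberger's holonomic Ansatz [Z], with certificates of several gigabytes. They also interpreted $B_{a,0,a,a}$ and $B_{a,1,a,a-2}$ in terms of tilings and paths [CCY, Theorems 1.1 and 1.2]. I know of no earlier proof of the other conjectures just listed.

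### An infinite family for $(m,l)=(4,2)$

Put $\gamma_c(N)=(5N+c+1)_N\big/\left(\frac{N+c}4\right)_N$, and define
$$P(3N)=\gamma_4(N),\qquad P(3N+1)=\frac{3N+2}{2N+1}\gamma_3(N),\qquad P(3N-1)=\frac{3N+1}{2(6N+1)}\gamma_1(N),$$
$$Q_0(N)=\gamma_1(N),\qquad Q_1(N)=\frac{2N+1}{3N+1}\gamma_2(N),\qquad Q_2(N)=\frac{2(6N+5)}{3N+2}\gamma_4(N).$$
Set
$$A_{3x}=5x+3,\qquad A_{3x+1}=5x+2,\qquad A_{3x+2}=5x+5,$$
and write $A_k=a_k+4w_k$ with $0\le a_k\le3$. Then $a_k=0$ exactly when $k\equiv3\pmod4$.

Let $\rho_k=1$ if $k\not\equiv3\pmod 4$. Let $\rho_{12N+4t+3}=Q_t(N)$ for $t=0,1,2$, with the single exception $\rho_3=6$.

**Theorem 1.** Let $(m,l)=(4,2)$, $k\ge0$, $a=a_k$ and $w=w_k$. For all $n\ge\max(w,1)$,
$$B_{a,\,k-w,\,a-w,\,a+w-2k}(n)=C_k\prod_{j=0}^{n-w-1}P(k+3j).$$
Here $C_0=2$, and for $k\ge1$
$$C_k=(-1)^{aw+\binom w2}\,2^{(k-1)w-\binom w2}\prod_{i=0}^{w-1}\frac{\binom{2k-2}{a+4i}}{\binom{2k-2}{i}}\prod_{\substack{2\le j\le k\\ j\equiv k\ (\mathrm{mod}\ 3)}}(-1)^{w_j-1}2^{1-j}\rho_j .$$

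The cases $k=0,1$ are the two formulas of [CCY, Theorem 1.4]. The case $k=2$ is the conjectured evaluation
$$B_{1,1,0,-2}(n)=-4\prod_{i=1}^n\frac{(3i-2)\,\Gamma(6i-5)\,\Gamma(i/4)}{8\,\Gamma(5i-4)\,\Gamma(5i/4)}.$$
The infinite family does not seem to have been conjectured. As an example, $k=7$ gives $B_{0,4,-3,-11}(3)=-19800$ and $B_{0,4,-3,-11}(4)=-2365440$.

The last two of the five conjectured evaluations are the following.

**Theorem 2.** For $(m,l)=(4,2)$ and $n\ge1$,
$$B_{0,2,3,-1}(n)=\prod_{N=0}^{n-1}\frac{(4N+1)_3}{(N+1)_3}Q_2(N),\qquad B_{1,3,6,0}(n)=\prod_{N=0}^{n-1}\frac{(4N+2)_5}{(N+1)_5}Q_1(N+1).$$

### The three families for $(m,l)=(3,3)$

For $a\in\{0,1,2\}$ put $R_a(0)=1$ and
$$R_a(N)=\frac{2^{N-a}\,(4N)!\,(4N+2)!}{(3N+a)!\,(4N+2-a)!\,\left(\frac{N+2-a}3\right)_N}\qquad(N\ge1).$$
Put also
$$\Xi(x)=\prod_{i=2}^x\frac{3\,\Gamma(i)\Gamma(4i-3)\Gamma(4i-2)}{2\,\Gamma(3i-2)^2\,\Gamma(3i-1)}.$$
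Define $\theta_a$ by $\theta_a(x+3)=-\theta_a(x)$ and by its values at $x=1,2,3$:
$$\theta_0:\ 2,\,1,\,-1;\qquad \theta_1:\ -1,\,-2,\,-1;\qquad\theta_2:\ \tfrac12,\,-\tfrac12,\,-1.$$

**Theorem 3.** Let $(m,l)=(3,3)$, $a\in\{0,1,2\}$ and $n\ge x\ge1$. Then
$$B_{a,x,a-x,a-3x}(n)=\theta_a(x)\,\Xi(x)\,B_{a,0,a,a}(n),\qquad B_{a,0,a,a}(n)=2\prod_{N=0}^{n-1}R_a(N).$$

The second formula is due to KKS and is reproved here. The first establishes their three conjectured families.

### Paths and tilings

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ with $n\geq1$, and let $k\ge0$. Consider systems of $n$ vertex-disjoint paths with east, north and northeast steps. The $j$-th path runs from $(-j,j)$ to $(\lambda_j-j,n+k)$, and no east step is allowed above height $n$. Give each north step weight $l-1$, and let $Z_k(\lambda)$ be the total weight.

By the bijections of [CHK, Section 3] (see also [CCY, Section 2]), $Z_0(\lambda)$ and $Z_1(\lambda)$ count the domino tilings of the Aztec-type domains of Types 1 and 2 marked by $\lambda$. One of the two kinds of vertical domino has weight $l-1$, so for $l=2$ the count is unweighted.

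Let $\lambda^{(r)}$ be the partition with parts $r+(m-1)i$ for $0\le i<n$. The next theorem concerns the five cases in this table.

| $(m,l)$ | $k$ | $r$ | $\kappa_0$ | $\kappa_1$ | $\kappa_2$ |
|---|---|---|---|---|---|
| $(4,2)$ | 0 | 3 | $\langle3\rangle$ | $\langle0\rangle-6\langle1\rangle+6\langle2\rangle-\langle3\rangle$ | $-\langle0\rangle$ |
| $(4,2)$ | 1 | 1 | $\langle3\rangle-\langle2\rangle$ | $\langle1\rangle-\langle0\rangle$ | $0$ |
| $(3,3)$ | 0 | 0 | $6\langle1\rangle-2\langle0\rangle$ | $\langle0\rangle$ | $0$ |
| $(3,3)$ | 0 | 1 | $4\langle1\rangle$ | $\langle1\rangle-3\langle0\rangle$ | $0$ |
| $(3,3)$ | 0 | 2 | $8\langle2\rangle$ | $-4\langle0\rangle+12\langle1\rangle-4\langle2\rangle$ | $-\langle0\rangle$ |

The symbols $\langle\alpha\rangle$ depend on integers $0\le t\le N$:

- For $m=4$, $\langle\alpha\rangle=(5N-4t+\alpha)!\,(N+4t+3-\alpha)!$.
- For $m=3$, $\langle\alpha\rangle=8^{-t}(3N-3t+\alpha)!\,(N+3t+\max(1,r)-\alpha)!$.

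Put
$$b(N,i)=\sum_{t=0}^N\binom Nt\left[\kappa_0\binom N{i+t}+\kappa_1\binom N{i+t+1}+\kappa_2\binom N{i+t+2}\right],\qquad c(N,i)=\frac{b(N,i)}{b(N,N)}.$$

**Theorem 4.** In each of the five cases, suppose that all the numbers $\lambda_j+n-j$ are congruent to $r$ modulo $m$. Write their set as $r+mI$, where
$$I=\{0,\dots,n+q-1\}\setminus\{i_1<\dots<i_q\}.$$
Then
$$Z_k(\lambda)=Z_k(\lambda^{(r)})\,\det_{1\le\alpha,\beta\le q}c(n+\alpha-1,i_\beta).$$
Here $Z_k(\lambda^{(r)})$ equals $\prod_{N<n}P(k+3N)$ for $m=4$, and $\prod_{N<n}R_r(N)$ for $m=3$.

The case $q=0$ consists of the five tiling formulas with $m\ge3$ in [CCY]. For $\lambda^{(r+mq)}$ the omitted indices are $0,\dots,q-1$. So, for every $n$, the tiling number is a product times a determinant of fixed size $q$.

The path interpretation in [CCY] also extends from $k\in\{0,1\}$ to all $k$.

**Theorem 5.** For all $m\ge1$, all $l$, all $k\ge1$ and all $a\ge2k-1$,
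$$B_{a,k,a,a-2k}(n)=Z_k(\lambda^{(a-k)}).$$
For $(m,l)=(4,2)$ one has $Z_k(\lambda^{(r)})=\prod_{j<n}P(k+3j)$ in the eight further cases
$$(k,r)=(2,3),(3,5),(4,3),(5,5),(6,7),(8,7),(9,9),(12,11).$$

**Method.** As in the holonomic Ansatz, we find a combination of rows that vanishes in all columns but the last. Here that combination is explicit. It comes from an integral of Jordan–Pochhammer type built from the classical tetrahedral and octahedral forms [Kl].

## 2. The integrals

In Sections 2–4, $(m,l)$ is $(4,2)$ or $(3,3)$, and $e=m-1$. Put
$$\Omega(v)=1+(l-1)v,\qquad \sigma(v)=\frac{1-v}{\Omega(v)},\qquad s_0=-\frac1{l-1}.$$
The involution $\sigma$ exchanges $0$ with $1$, and $\infty$ with $s_0$. For $h\in\mathbb Z$ define
$$S_hF(v)=(-\sigma'(v))^hF(\sigma v)=l^h\,\Omega(v)^{-2h}F(\sigma v).$$
Then $S_{h+h'}(FG)=S_hF\cdot S_{h'}G$.

Let $f=v(1-v^m)$, and define further polynomials as follows.

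- For $m=4$: $\ g=f$, $\ H=1+14v^4+v^8$, $\ T=1-33v^4-33v^8+v^{12}$.
- For $m=3$: $\ g=1+8v^3$, $\ T=1-20v^3-8v^6$.

Direct expansion gives
$$S_{-e}f=f,\quad S_{-e}g=g;\qquad S_{-4}H=H,\ \ S_{-6}T=-T\ \ (m=4);\qquad S_{-3}T=-T\ \ (m=3).\tag{1}$$

Let $\delta=\mu+\nu$ be even, and let $\varphi=\sum\varphi_jv^j$ have degree at most $\delta$. Its *polar* is
$$K(s,v)=\sum_j\varphi_j\binom\delta j^{-1}\mathsf e_j(\underbrace{s,\dots,s}_{\mu},\underbrace{v,\dots,v}_{\nu}),$$
where $\mathsf e_j$ is the elementary symmetric polynomial. A symmetric polynomial of degree at most one in each variable is determined by its restriction to the diagonal. Hence $S_{-\delta/2}\varphi=\eta\varphi$ implies
$$\Omega(s)^\mu\,\Omega(v)^\nu K(\sigma s,\sigma v)=\eta\, l^{\delta/2}K(s,v).\tag{2}$$

Given such a kernel $K$ and an integer $N\ge0$, put
$$L=2eN+\mu+2,\qquad h=\frac{L-\nu}2,\qquad\varepsilon=(-1)^{\mu+1}\eta.$$
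We use the following kernels. In the second row, $1\le\mu\le4$.

| $m$ | $\varphi$ | $(\mu,\nu)$ | kernel | $\varepsilon$ | $h$ |
|---|---|---|---|---|---|
| 4 | $H$ | $(3,5)$ | $K_H=1+v^4+6sv^3+6s^2v^2+s^3v+s^3v^5$ | $+$ | $3N$ |
| 4 | $6f$ | $(\mu,6-\mu)$ | $K_\mu=\mu s+\nu v-s^{\mu-1}v^{\nu-1}(\nu s+\mu v)$ | $(-1)^{\mu+1}$ | $3N+\mu-2$ |
| 4 | $1$ | $(0,0)$ | $K_0=1$ | $-$ | $3N+1$ |
| 3 | $g$ | $(1,3)$ | $K^{(0)}=1+2v^3+6sv^2$ | $+$ | $2N$ |
| 3 | $4f$ | $(1,3)$ | $K^{(1)}=s+3v-4sv^3$ | $+$ | $2N$ |
| 3 | $T$ | $(2,4)$ | $K^{(2)}=1-4v^3-12sv^2-4s^2v-8s^2v^4$ | $+$ | $2N$ |

Define
$$\Phi_q(v)=\int_\infty^q\frac{g(s)^NK(s,v)}{(v-s)^L}\,ds\quad(q\in\mathbb C),\qquad\Phi_\infty=0,\qquad\Phi=\Phi_{s_0}.$$

**Lemma 6.**

(a) The integral is independent of the path. The function $\Phi_q$ is rational, with no finite pole other than $q$. Also $\Phi_q-\Phi_0=O(v^{-2h})$ as $v\to\infty$, for $q\in\mathbb C$.

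(b) The function $\Phi_0$ is obtained from $g(s)^NK(s,v)$ by the linear substitution
$$s^j\longmapsto(-1)^j\,\frac{j!\,(L-2-j)!}{(L-1)!}\,v^{j+1-L}.$$
It is a Laurent polynomial whose exponents are all congruent modulo $m$.

(c) For $q,q'\in\mathbb C\cup\{\infty\}$ we have $S_h(\Phi_q-\Phi_{q'})=\varepsilon(\Phi_{\sigma q}-\Phi_{\sigma q'})$. In particular, $S_h\Phi=-\varepsilon\Phi$.

*Proof.* (a) The numerator has degree at most $L-2$ in $s$. Expanding it in powers of $v-s$ writes the integrand as $\sum_{j=2}^Lp_j(v)(v-s)^{-j}$ with polynomials $p_j$. Termwise integration proves the first two claims. The integral from $0$ to $q$ is $O(v^{\nu-L})$, which proves the third.

(b) For $v>0$, integrate along the negative real axis and use Euler's beta integral. The total degrees of the monomials in $g(s)^NK(s,v)$ are all congruent modulo $m$.

(c) In $(\Phi_q-\Phi_{q'})(\sigma v)$ substitute $s\mapsto\sigma s$. Use (1), (2) and
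$$\sigma v-\sigma s=\frac{-l(v-s)}{\Omega(v)\Omega(s)},\qquad\sigma'(s)=\frac{-l}{\Omega(s)^2}.$$
The powers of $\Omega(s)$ cancel by the choice of $L$. The remaining factor is $\varepsilon l^{-h}\Omega(v)^{2h}$. ∎

We need two numbers: $\Phi(0)$, and the coefficient $\Lambda$ of the highest power $v^{\deg\Phi_0}$ in $\Phi_0$.

In every case $K(s,0)$ is a monomial. The substitution $s=s_0/t$ therefore reduces $\Phi(0)$ to one of the integrals
$$I_c=\int_0^1t^{N+c-1}(1-t^m)^N\,dt=\frac{N!}{((m+1)N+c)\left(\frac{N+c}m\right)_N}.$$
To find $\Lambda$, apply Lemma 6(b) to the top homogeneous part of $g(s)^NK(s,v)$. Let $\beta$ denote the beta function, and put
$$Y_\mu=(6-\mu)\beta(5N+\mu+1,N+1)-\mu\beta(5N+\mu,N+2)=\frac{(5-\mu)(6N+\mu)\,N!\,(5N+\mu-1)!}{(6N+\mu+1)!}.$$
The results, and the ratio $\mathcal R=-\varepsilon\Phi(0)/\Lambda$, are as follows.

| kernel | $\deg\Phi_0$ | $\Phi(0)$ | $\Lambda$ | $\mathcal R$ |
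|---|---|---|---|---|
| $K_H$ | $4-N$ | $I_4$ | $-\beta(5N+4,N+1)$ | $\gamma_4(N)$ |
| $K_\mu$ | $4-\mu-N$ | $-\mu I_\mu$ | $(-1)^{\mu+1}Y_\mu$ | $\frac{\mu(6N+\mu+1)}{(5-\mu)(6N+\mu)}\gamma_\mu(N)$ |
| $K_0$ | $-1-N$ | $I_1$ | $\beta(5N+1,N+1)$ | $\gamma_1(N)$ |
| $K^{(0)}$ | $1-N$ | $4(-16)^NI_2$ | $-4(-8)^N\frac{(4N+1)(3N)!\,N!}{(4N+2)!}$ | $R_0(N)$ |
| $K^{(1)}$ | $2-N$ | $-2(-16)^NI_1$ | $4(-8)^N\beta(3N+2,N+1)$ | $R_1(N)$ |
| $K^{(2)}$ | $3-N$ | $8(-16)^NI_3$ | $-8(-8)^N\beta(3N+3,N+1)$ | $R_2(N)$ |

Thus $\mathcal R=P(h)$ for $K_H$, $K_3$ and $K_1$. For $K_0$, $K_2$ and $K_4$, the ratio $\mathcal R$ is $Q_0(N)$, $Q_1(N)$ and $Q_2(N)$, respectively.

## 3. Ratios of consecutive determinants

For integers $X\ge0$, $J$ and $k$, put
$$E_k^\pm(X,J)=l^{J+k}\binom{X+J}X\pm\binom{X-J-2k}X,\qquad M_k^\pm(a,w;n)=\det_{0\le i,j<n}E_k^\pm(a+mi,j-w).$$
Then $M_k^+(a,w;n)=B_{a,k-w,a-w,a+w-2k}(n)$.

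Fix a kernel, an integer $N\ge0$ and an integer $p\ge0$. Put $k=h-ep$ and write
$$f^p\,\Phi_0=\sum_{X\in\mathbb Z}y_X\,v^{X-2k+1}.\tag{3}$$
The largest index that occurs is
$$X^*=(m+1)p+\deg\Phi_0+2k-1,$$
and $y_{X^*}=(-1)^p\Lambda\ne0$. By Lemma 6(b), $y_X=0$ unless $X\equiv X^*\pmod m$.

**Lemma 7.** If $J+2k-1+p\ge0$, then
$$\sum_{X\ge0}\frac{y_X}{y_{X^*}}E_k^\varepsilon(X,J)=\begin{cases}0,&J<p,\\ \mathcal R,&J=p.\end{cases}$$

*Proof.* Let $\tau=v^{-J-1}(v-1)^{J+2k-1}$. Then
$$S_{1-k}\tau=l^{J+k}v^{J+2k-1}(v-1)^{-J-1}.$$
By the binomial theorem,
$$-\operatorname{Res}_\infty v^{X-2k+1}(S_{1-k}\tau+\varepsilon\tau)\,dv$$
equals $E_k^\varepsilon(X,J)$ for $X\ge0$, and equals $0$ for $X<0$.

Put $\Psi=f^p\Phi$. Since $\deg f\le2e$, Lemma 6(a) gives $\Psi-f^p\Phi_0=O(v^{-2k})$. So the expansion of $\Psi$ at infinity agrees with (3) in all terms with $X\ge0$. Therefore
$$\sum_{X\ge0}y_XE_k^\varepsilon(X,J)=-\operatorname{Res}_\infty\Psi\,(S_{1-k}\tau+\varepsilon\tau)\,dv.\tag{4}$$

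Now consider the differential
$$\omega=\Psi\tau\,dv=v^{p-J-1}(1-v^m)^p(v-1)^{J+2k-1}\Phi(v)\,dv.$$
By (1) and Lemma 6(c), $S_k\Psi=-\varepsilon\Psi$. Hence $\sigma^*\omega=\varepsilon\,\Psi\,S_{1-k}\tau\,dv$, and the right side of (4) equals
$$-\varepsilon\operatorname{Res}_\infty(\sigma^*\omega+\omega)=-\varepsilon\left(\operatorname{Res}_{s_0}\omega+\operatorname{Res}_\infty\omega\right).$$

By the hypothesis on $J$, $\omega$ has no pole at $1$. Its only possible poles are thus $0$, $s_0$ and $\infty$, and the last expression equals $\varepsilon\operatorname{Res}_0\omega$. This is $0$ for $J<p$, and it is $-\varepsilon(-1)^p\Phi(0)$ for $J=p$. Divide by $y_{X^*}$. ∎

**Corollary 8.** Suppose that $X^*=a+m(w+p)$, with $0\le a<m$ and $0\le w\le2k-1+p$. Then
$$M_k^\varepsilon(a,w;w+p+1)=\mathcal R\,M_k^\varepsilon(a,w;w+p).$$

*Proof.* The larger matrix has rows $X=a,a+m,\dots,X^*$ and columns $J=-w,\dots,p$. By Lemma 7, adding multiples of the earlier rows to the last row turns it into $(0,\dots,0,\mathcal R)$. ∎

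### Reduction of Theorem 1

Given $k,p\ge0$, choose the kernel and $N$ as follows.

- If $k=3x$, take $K_H$ and $N=p+x$.
- If $k=3x+1$, take $K_3$ and $N=p+x$.
- If $k=3x+2$, take $K_1$ and $N=p+x+1$.

In each case $\varepsilon=+$, $h=k+3p$ and $X^*=A_k+4p$. For $k\ge1$ we have $w_k\le2k-1$, so Corollary 8 gives
$$M_k^+(a_k,w_k;n)=M_k^+(a_k,w_k;w_k)\prod_{p=0}^{n-w_k-1}P(k+3p).\tag{5}$$
For $k=0$, the corollary applies when $p\ge1$, and the determinant of size one is $2=2P(0)$.

This proves Theorem 1 for $k=0,1$. For $k\ge2$ it remains to show that $M_k^+(a_k,w_k;w_k)=C_k$.

### Reduction of Theorem 3

Take the kernel $K^{(a)}$, with $k=2x$, $w=x$ and $N=p+x$. Then $X^*=a+3N$. For $n\ge x\ge1$, Corollary 8 gives
$$B_{a,x,a-x,a-3x}(n)=B_{a,x,a-x,a-3x}(x)\prod_{N=x}^{n-1}R_a(N).\tag{6}$$
For $x=0$ it applies when $p\ge1$. Together with $B_{a,0,a,a}(1)=2$, this gives the stated formula for $B_{a,0,a,a}(n)$. It remains to prove the first formula of Theorem 3 for $n=x$.

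### Proof of Theorem 2

The kernel $K_4$ with $k=2$ and $N=p$ has $X^*=4p+3$. Hence
$$M_2^-(3,0;n)=\prod_{p<n}Q_2(p).$$

The kernel $K_2$ with $k=3$ and $N=p+1$ has $X^*=4p+6$. The first column of the matrix of $M_3^-(2,1;n+1)$ is $(-6,0,\dots,0)^{\mathsf T}$. Expansion along that column and Corollary 8 give
$$-6\,M_3^-(6,0;n)=M_3^-(2,1;n+1)=-6\prod_{p<n}Q_1(p+1).$$

Finally, for $X,j\ge0$ and $k\ge1$, writing the binomial coefficients as factorials shows that
$$l^{j+k}\binom{X+j+2k-1}X+\binom{X-j-1}X=\frac{(X+1)_{2k-1}}{(j+1)_{2k-1}}\,E_k^-(X+2k-1,j).$$
Apply this with $(k,X)=(2,4i)$ and with $(k,X)=(3,4i+1)$, and extract the row and column factors. ∎

## 4. The initial determinants

Define
$$U_kF=F+S_{1-k}F,\qquad\Delta_k(a,w)=\det_{0\le i,j<w}\,[v^j]\,U_k(v^{a+mi}).$$

**Lemma 9.** Let $w\ge1$.

(a) If $a\ge 0$ and $a+m(w-1)\le2k-2$, then
$$M_k^+(a,w;w)=(-1)^{aw+(m+1)\binom w2}\,l^{(k-1)w-\binom w2}\,\Delta_k(a,w)\prod_{i=0}^{w-1}\frac{\binom{2k-2}{a+mi}}{\binom{2k-2}i}.$$

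(b) If $a\ge1$, then $\Delta_k(a,w)=(-1)^{w-1}l^{1-k}\Delta_{k-e}(a-1,w-1)$.

*Proof.* (a) Put $D=2k-2$. For $0\le X,j\le D$,
$$\begin{aligned}E_k^+(X,-1-j)&=(-1)^X\left(l^{k-1-j}\binom jX+\binom{D-j}X\right)\\&=(-1)^Xl^{k-1-j}\frac{\binom DX}{\binom Dj}\,[t^j]\left(t^X(1+t)^{D-X}+l^{1-k}(1+lt)^{D-X}\right).\end{aligned}$$
The last polynomial is $(1+t)^D$ times $U_k(v^X)$ evaluated at $v=t/(1+t)$. This change of variable and multiplication act unitriangularly on Taylor coefficients. Now reverse the order of the columns of $M_k^+(a,w;w)$ and extract the row and column factors.

(b) Subtract from each row except the first the preceding row of the original matrix. By (1), the new rows are the coefficients of
$$U_k(v^a)\qquad\text{and}\qquad-f\,U_{k-e}(v^{a-1+mi})\quad(0\le i\le w-2).$$
The first column is now $(l^{1-k},0,\dots,0)^{\mathsf T}$. Expand along it, and note that multiplication by $f/v=1-v^m$ is unitriangular. ∎

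The next lemma handles $a=0$ when $m=4$.

**Lemma 10.** Let $m=4$, $k=12N+4t+3$ with $t\in\{0,1,2\}$, and $w=w_k$. Then
$$\Delta_k(0,w)=-\rho_k\,\Delta_k(4,w-1).$$

*Proof.* Put $p=w-1=5N+2^t$. Use the kernel $K_{2t}$ with this $N$. Then $\varepsilon=-1$, $h-3p=1-k$ and $\Phi(0)/\Lambda=Q_t(N)$.

Let $V=\{\infty,0,\pm1,\pm\mathrm i\}$, a set permuted by $\sigma$. For $q\in V$ put $\Psi_q=f^p\Phi_q$. By Lemma 6(c),
$$S_{1-k}\Psi_q=\Psi_{-1}-\Psi_{\sigma q}.\tag{7}$$

*Step 1: the functions $\Psi_q$.* Apply Lemma 6(b) to the lowest homogeneous part of $g(s)^NK(s,v)$. The lowest term of $\Phi_0$ is $c\,v^{-p}$, where
$$c=(-1)^N\beta(N+1,5N+1)\quad(t=0),\qquad c=(-1)^NY_{2t}\quad(t=1,2).$$
In all three cases $c=-(-1)^p\Lambda$. So $\Psi_0$ is a polynomial of degree $5p+\deg\Phi_0=2k-2$, with constant term $c$ and leading coefficient $-c$.

By (7), $\Psi_{-1}-\Psi_1=S_{1-k}\Psi_0$ is a polynomial. The functions $\Psi_1$ and $\Psi_{-1}$ have no common finite pole, so both are polynomials.

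All monomials of $g(s)^NK(s,v)$ have total degree congruent to $L-1-p$ modulo 4. Substituting $s\mapsto\mathrm is$ in the integral therefore gives
$$\Psi_{\mathrm iq}(\mathrm iv)=\Psi_q(v).\tag{8}$$
Thus each $\Psi_q$ with $q^4=1$ is a polynomial, and it vanishes at $0$. It has the same leading term as $\Psi_0$, because $\Psi_q-\Psi_0=O(v^{2k-2-p})$ by Lemma 6(a).

*Step 2: averaging.* Let $F=\frac16\sum_{q\in V}\Psi_q$. By (8), $F$ is a polynomial in $v^4$. It has degree $2k-2$, leading coefficient $-5c/6$ and constant term $c/6$. Summing (7) over $V$ gives
$$U_kF=\Psi_{-1}=\Phi(0)\,v^p+O(v^{p+1}).\tag{9}$$

*Step 3: lowering the degree.* Suppose $k>3$, and put $y=3N+t-1\ge0$. The polynomials
$$f^{4j}H^{y-3j}T\qquad(0\le j\le\lfloor y/3\rfloor)$$
are monic polynomials in $v^4$, of degrees $2k-2,\,2k-6,\dots,4w$ in $v$. By (1), they lie in the kernel of $U_k$. The first has constant term 1 and the others have constant term 0.

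Subtract multiples of them from $F$ to obtain a polynomial $\widetilde F$ of degree at most $4p$. The multiple of the first is $-5c/6$, so $\widetilde F(0)=c/6+5c/6=c$.

If $k=3$, then $\deg F=4=4p$ already. We take $\widetilde F=F$, so that $\widetilde F(0)=c/6$.

*Step 4: the row operation.* The polynomial $\widetilde F$ also satisfies (9). We may replace the first row of $\Delta_k(0,w)$ by the coefficients of $U_k\widetilde F/\widetilde F(0)$ without changing the determinant. Expanding along that row gives
$$\Delta_k(0,w)=(-1)^p\frac{\Phi(0)}{\widetilde F(0)}\,\Delta_k(4,w-1).$$
The factor is $-Q_t(N)$ for $k>3$, and it is $-6Q_0(0)=-6$ for $k=3$. ∎

### Proof of Theorem 1

Put $\delta_k=\Delta_k(a_k,w_k)$. Then $\delta_0=\delta_1=1$ and $\delta_2=1/2$. For $k\ge3$ we have $A_{k-3}=A_k-5$, and therefore
$$\delta_k=(-1)^{w_k-1}2^{1-k}\rho_k\,\delta_{k-3}.$$
If $a_k\ge1$, this is Lemma 9(b). If $a_k=0$, apply Lemma 10 and then Lemma 9(b).

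So $\delta_k$ is the last product in the definition of $C_k$. For $k\ge2$ we have $A_k-4\le2k-2$, and Lemma 9(a) gives $M_k^+(a_k,w_k;w_k)=C_k$. Now use (5). ∎

### Proof of Theorem 3

Let $m=3$. For $x\ge2$, the polynomial
$$g^{x-2}T=1+\dots-8^{x-1}v^{3x}$$
is a polynomial in $v^3$, and by (1) it lies in the kernel of $U_{2x}$. Use this relation to replace the first row of $\Delta_{2x}(0,x)$, and move that row to the end. We get
$$\Delta_{2x}(0,x)=\rho'_x\,\Delta_{2x}(3,x),\qquad\rho'_x=(-8)^{x-1}.$$
For $x=1$ the same identity holds with $\rho'_1=4$, since the two determinants are $4/3$ and $1/3$.

Together with Lemma 9(b), this gives by induction
$$\Delta_{2x}(a,x)=(-1)^{\binom x2}3^{-x^2}\,\Pi_a(x),\qquad\Pi_a(x)=\prod_{\substack{1\le j\le x\\ j\equiv x-a\ (\mathrm{mod}\ 3)}}\rho'_j.$$
Lemma 9(a) then yields
$$B_{a,x,a-x,a-3x}(x)=(-1)^{ax}(-3)^{\binom x2}\,\Pi_a(x)\prod_{i=0}^{x-1}\frac{i!\,(3x-1+i)!}{(3i+a)!\,(x+1-a+3i)!}.\tag{10}$$

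We compare this with $B_{a,0,a,a}(x)$. Interchanging the order of multiplication shows that
$$\prod_{N=0}^{x-1}\left(\frac{N+2-a}3\right)_N=3^{-\binom x2}\prod_{i=0}^{x-1}\frac{(x+1-a+3i)!}{(4i+2-a)!}.$$
Put $\chi_0=\chi_1=1$ and $\chi_2=4$. This factor accounts for the separate definition of $R_a(0)$. Then
$$B_{a,0,a,a}(x)=\chi_a\,2^{1-ax}\,6^{\binom x2}\prod_{i=0}^{x-1}\frac{(4i)!\,(4i+2)!}{(3i+a)!\,(x+1-a+3i)!}.\tag{11}$$
Moreover,
$$\prod_{i=0}^{x-1}\frac{i!\,(3x-1+i)!}{(4i)!\,(4i+2)!}=2^{1-x}\,\Xi(x).$$
Indeed, both sides equal 1 at $x=1$. On passing from $x-1$ to $x$, both are multiplied by
$$\frac{(x-1)!\,(4x-3)!\,(4x-5)!}{(3x-2)!\,(3x-3)!\,(3x-4)!}.$$

So the quotient of (10) by (11) is $\Xi(x)$ times
$$(-1)^{ax+\binom x2}\,2^{ax-\binom{x+1}2}\,\Pi_a(x)/\chi_a.$$
At $x=1,2,3$ this expression takes the listed values of $\theta_a$. Replacing $x$ by $x+3$ multiplies it by
$$(-1)^{3a+3x+3}\,2^{3a-3x-6}\,(-8)^{x+2-a}=-1.$$
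Hence it equals $\theta_a(x)$, and (6) completes the proof. ∎

## 5. Paths and tilings

The next lemma holds for every $l$. It extends the column operations of [CCY, Section 4].

**Lemma 11.** Let $k\ge0$ and $\lambda_n\ge k-1$. Put $X_i=\lambda_{n-i}+i+k$ for $0\le i<n$. Then
$$\det_{0\le i,j<n}E_k^+(X_i,j)=\begin{cases}2Z_0(\lambda),&k=0,\\ Z_k(\lambda),&k\ge1.\end{cases}$$

*Proof.* Put $z=u(l-1+u)/(1-u)$. A path starting at height $n-j$ makes $j+k$ rising steps, and may take east steps on $j+1$ levels. Its generating function by horizontal displacement is $(l-1+u)^{j+k}(1-u)^{-j-1}$. The displacement to the endpoint belonging to $\lambda_{n-i}$ is $X_i-k-j$.

The graph is planar, and disjoint paths must join the sources to the sinks in order. The Lindström–Gessel–Viennot lemma [L, GV] gives
$$Z_k(\lambda)=\det_{0\le i,j<n}\,[u^{X_i}]\,(1-u)^{k-1}z^{j+k}.$$
On the other hand,
$$E_k^+(X,j)=[u^X]\,(1-u)^{k-1}\left(\Big(\frac l{1-u}\Big)^{j+k}+(1-u)^{j+k}\right).$$
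Since $l/(1-u)+(1-u)=z+l+1$, the last bracket is a polynomial in $z$ of degree $j+k$. It is monic, except that it equals 2 when $j+k=0$.

For $0\le t<k$, the function $(1-u)^{k-1}z^t$ is a polynomial of degree at most $2k-2<X_i$, so it contributes nothing. The two matrices therefore differ by unitriangular column operations, apart from the factor 2 when $k=0$. ∎

### Proof of Theorem 4

The value of $Z_k(\lambda^{(r)})$ follows from Lemma 11 and Theorems 1 and 3.

In the five cases use the kernels $K_H,K_3,K^{(0)},K^{(1)},K^{(2)}$, respectively, with $p=N$. Put $a=r+k$. Then $0\le a<m$ and $X^*=a+mN$.

Define two square matrices with indices in $\{0,\dots,n+q-1\}$:
$$\mathbf E_{i,j}=E_k^+(a+mi,j),\qquad\mathbf Y_{N,i}=y_{a+mi}/y_{a+mN}.$$
Row $N$ of $\mathbf Y$ uses the expansion (3) for that value of $N$. The matrix $\mathbf Y$ is lower unitriangular, and $\mathbf{YE}$ is upper triangular by Lemma 7. With $I_0=\{0,\dots,n-1\}$, it follows that
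$$\det\mathbf E_{I,I_0}=\det\big((\mathbf Y^{-1})_{I,I_0}\big)\,\det\mathbf E_{I_0,I_0}.$$
By Jacobi's theorem on complementary minors, the first factor on the right is the determinant of the entries $(-1)^{N-i}\mathbf Y_{N,i}$ with $n\le N<n+q$ and $i\notin I$. By Lemma 11, it remains to show that $(-1)^{N-i}\mathbf Y_{N,i}=c(N,i)$.

Absorb the sign in Lemma 6(b) by replacing $s$ with $-s$. Up to a constant, $g(-s)^N$ equals
$$\sum_t(-1)^t\binom Nts^{5N-4t}\quad(m=4),\qquad\sum_t\left(-\tfrac18\right)^t\binom Nts^{3N-3t}\quad(m=3).$$
Split $K(-s,v)$ into its homogeneous parts of degrees $\deg K-mj$, for $j=0,1,2$. Up to a common constant, $(-1)^j\kappa_j$ is the $j$-th part with $v$ replaced by 1 and $s^\alpha$ replaced by $\langle\alpha\rangle$.

Finally, $f^N=(-1)^Nv^{(m+1)N}(1-v^{-m})^N$. A term of $f^N\Phi_0$ whose degree is $m(N-i)$ below the top takes the coefficient $(-1)^{N-i-t-j}\binom N{i+t+j}$ from the factor $(1-v^{-m})^N$. Summing over $t$ and $j$ shows that $y_{a+mi}$ equals $(-1)^{N-i}b(N,i)$ times a nonzero constant independent of $i$. ∎

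### Proof of Theorem 5

The first claim is Lemma 11 with $X_i=a+mi$.

In the eight listed cases, $r+k=A_k\ge2k-1$. Now $E_k^+(X,J)=0$ whenever $X\ge2k-1$ and $-2k<J<0$. So the matrix in Theorem 1 is block triangular, and
$$M_k^+(a_k,w_k;w_k+n)=C_k\,M_k^+(A_k,0;n).$$
Since $C_k\ne0$, Theorem 1 gives $M_k^+(A_k,0;n)=\prod_{j<n}P(k+3j)$. By the first claim, this is $Z_k(\lambda^{(r)})$. ∎
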